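\documentclass[aps,prb,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\la}{\left\langle}
\newcommand{\ra}{\right\rangle}
\newcommand{\bth}{\bm{\theta}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bg}{\mathbf{g}}

\begin{document}

\title{Entropy Bounds on the Scattering of Phonons in Low Temperature Amorphous Solids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cold glasses of very different chemistry scatter phonons with nearly the same strength. Lubchenko and Wolynes traced this to the glass transition by multiplying two order-of-magnitude estimates, one for the density of tunneling centers and one for their coupling to strain. Here the product is treated exactly, for centers in a linear elastic medium whose internal stress was in equilibrium at $T_g$. The spectral weight $\chi$ of the centers, which measures their absorption integrated over the logarithm of frequency, is controlled by entropy. If $\Omega$ structural states remain accessible, then $\chi\le 4\ln\Omega$, whatever their energies, couplings and elastic interactions. Tunneling with amplitude $\Delta$ raises this ceiling by at most a term of order $\Delta/k_BT_g$ per center. Conversely, the integral of $\chi$ over the logarithm of the squared coupling is at least twice a R\'enyi entropy of the same states. Neither constant can be improved. For a two-state center of core volume $v$ the sharp ceiling is $\sqrt{2/\pi e}$, reached at $g^2=\rho c^2vk_BT_g/3$. The coupling estimated by Lubchenko and Wolynes thus emerges as the one that scatters best. Long range interactions among dilute centers change the weight only slightly, uniformly in the size of the sample. The number of low barrier centers is an input and is not derived.
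\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Below about one kelvin, a glass stores more heat than the corresponding crystal and conducts it far less well \cite{ZP}. Both facts are described by the standard tunneling model \cite{AHV}. The solid is taken to contain two-level systems (TLS) with bias $\epsilon$ and tunneling amplitude $\Delta$, numbering $\bar P\,d|\epsilon|\,d\ln\Delta$ per unit volume. A strain $e$ shifts the bias by $2ge$. A phonon of wavelength $\lambda$ then has a mean free path $l$ given by
\begin{equation}
\frac{\lambda}{l}=2\pi^2C\tanh\frac{\hbar\omega}{2T},\qquad C=\frac{\bar Pg^2}{\rho c^2},
\label{C}
\end{equation}
where $\rho$ is the density, $c$ is the speed of sound, and $k_B=1$. The model does not restrict the tunneling strength $C$. Yet $C$ lies between about $10^{-4}$ and $10^{-3}$ in nearly all glasses \cite{FA,BM,Pohl}.

Attempts to explain this regularity have followed two lines. Yu and Leggett \cite{YL} ascribed it to the $1/r^3$ elastic interaction between the excitations, and several approximate theories have developed that proposal \cite{Parshin,VL,SS,CY}. Lubchenko and Wolynes \cite{LW1,LW} looked instead to the liquid from which the glass is made. In the random first order transition (RFOT) theory, this liquid is a mosaic of cells of volume $\xi^3\simeq200a^3$, where $a$ is the size of a molecular ``bead.'' A random energy argument and a stability argument led them, respectively, to
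\begin{equation}
\bar P\simeq\frac1{T_g\xi^3},\qquad g^2\simeq\rho c^2a^3T_g .
\label{LW}
\end{equation}
After an orientational average the product gives $C\simeq(a/\xi)^3/3$.

Later work has confirmed that preparation matters. The TLS are depleted in ultrastable glasses, both real \cite{Ramos} and simulated \cite{Khomenko}. Recent simulations find that $C$ follows the preparation more closely than it follows the presence of long range elasticity \cite{Cang}. Lubchenko has argued that the depletion signals a loss of configurational entropy \cite{L26}. Meanwhile, work on amorphous silicon indicates that $g$ is very broadly distributed \cite{Hellman}. The estimates (\ref{LW}) cannot say what happens when $g$ departs from its typical value. Nor do they control the multilevel structure of the centers or their interactions.

This article retains the premise that the glass inherits its excitations from a liquid in equilibrium at $T_g$, and works out its consequences exactly in an elastic model. The density of states and the coupling turn out not to be independent. A weakly coupled center scatters little. A strongly coupled center has been stabilized by the surrounding liquid and is seldom resonant. As a result the scattering has a ceiling that contains neither $g$ nor $T_g$, but only the entropy of the accessible states. There is also a floor, valid on average over the coupling. We know of no earlier bounds of this kind on the tunneling strength.

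Several ingredients are borrowed. The statistics of a single center are those of Marcus' theory of electron transfer \cite{Marcus}, with the energy of an Eshelby inclusion \cite{Eshelby} in place of the solvent reorganization energy. Equilibrated internal stress has been studied by Bevzenko and Lubchenko \cite{BL}, and Buchenau has connected relaxation in the glass with that at $T_g$ \cite{Buchenau}. Our ensemble is of the Nishimori type, and so is equivalent to a problem of signal estimation \cite{Nishimori}. The tools taken from that field are credited where they are used.

We begin by defining the model and the spectral weight. Section \ref{tls} solves the isolated TLS and compares the answer with Eq.~(\ref{LW}). Section \ref{multi} derives the ceiling and the floor for an arbitrary set of states. Section \ref{quantum} adds tunneling and dynamical phonons, and Section \ref{inter} shows that the isolated center result survives the long range interaction. Two elasticity calculations are left to the appendices.

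\section{Overview of the Stress Frozen in at the Glass Transition}
\label{model}

A molecular rearrangement leaves behind a stress-free strain, or eigenstrain, $e^*(\mathbf r)$. Consider an infinite isotropic medium with stiffness tensor $\Lambda$, bulk modulus $K$ and shear modulus $\mu$, and measure strain fields by the norm $\|e\|^2=\int d^3r\,e\!:\!\Lambda\!:\!e$. The part of $e^*$ that derives from a displacement field relaxes at no cost. The orthogonal remainder, $\Pi e^*$, produces internal stress and costs the energy $\|\Pi e^*\|^2/2$.

Most rearrangements stop at $T_g$, by which we always mean the temperature where the sample left equilibrium. A few have low barriers and continue. We call the $\Omega$ states that they connect a \emph{library}, borrowing the term from Ref.~\cite{LW}. A library may describe one center or all the centers of a sample together. Let $\sqrt{T_g}\,\bth_\alpha$ be the projected eigenstrain of state $\alpha$, and let $-\sqrt{T_g}\,\by$ be that of the slow rearrangements. Then
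\begin{equation}
E_\alpha(\by)=U_\alpha+\frac{T_g}{2}\,|\by-\bth_\alpha|^2 ,
\label{E}
\end{equation}
where the core energies $U_\alpha$ are arbitrary. All elastic interactions between centers are contained in $|\bth_\alpha|^2$. Only the component of $\by$ in the span of the $\bth_\alpha$ matters, so these are ordinary finite dimensional vectors.

The model consists of Eq.~(\ref{E}) and three assumptions.
\begin{enumerate}
\item[(a)] The moduli, the list of states, their core energies and eigenstrains, and the tunneling amplitudes do not depend on $\by$ or on temperature. They may depend in any way on other slow variables, which we hold fixed and may average over at the end.
\item[(b)] At $T_g$, the pair $(\alpha,\by)$ has the classical Boltzmann distribution, with a flat measure for $\by$.
\item[(c)] Below $T_g$, $\by$ is frozen while the library equilibrates.
\end{enumerate}
The flat measure expresses the absence of static shear rigidity in a liquid. It does not require the bulk modulus to relax, since the trace of any eigenstrain can be canceled by adding a longitudinal displacement field. Applying (b) down to the size of a core is an idealization, as is linear elasticity itself.

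The Gaussian integral over $\by$ is the same for every $\alpha$. Assumption (b) therefore states that
\begin{equation}
\mathrm{Prob}(\alpha)=q_\alpha\propto e^{-U_\alpha/T_g},\qquad \by=\bth_\alpha+\bz ,
\label{plant}
\end{equation}
where $\bz$ is a standard Gaussian vector independent of $\alpha$. The frozen stress remembers the state that was occupied at $T_g$.

Let $p_\beta(\by)$ be the probability of state $\beta$ at a temperature $T\le T_g$. If $\by$ is displaced, the restoring force $T_g(\by-\sum_\beta p_\beta\bth_\beta)$ is reduced by the response of the library. The fractional loss of stiffness, summed over all modes of internal stress, is
\begin{equation}
\chi(T)=\la\nabla_{\by}\cdot\sum_\beta p_\beta(\by)\,\bth_\beta\ra .
\label{chi}
\end{equation}
We call this the spectral weight. Brackets denote an average over Eq.~(\ref{plant}), and over $\beta$ where it appears. Until Section \ref{quantum} we work semiclassically, with $p_\beta\propto e^{-E_\beta/T}$.

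For independent centers with cores of volume $v$, the weight is an acoustic quantity. Let $\delta_l$ and $\delta_t$ be the fractional reductions of the longitudinal and transverse moduli of an isotropic sample of volume $V$. Appendix \ref{appA} shows that
\begin{equation}
\bar\delta\equiv w\,\delta_l+(1-w)\,\delta_t=\frac{v\chi}{3V},\qquad w=\frac{4\mu}{9K}.
\label{delta}
\end{equation}
A bar over $\delta$, $C$, $g^2/\rho c^2$ or $\lambda/l$ will always denote this average over polarizations. Note that $w<2/3$ when the Poisson ratio is positive.

In its ground state, a TLS lowers a modulus by $2g^2\Delta^2/[V(\epsilon^2+\Delta^2)^{3/2}]$. Integrating over $|\epsilon|$ gives $\delta=2CL$, where $L$ is the range of $\ln\Delta$. Hence
\begin{equation}
\bar CL=\frac{v\chi(0)}{6V}.
\label{CL}
\end{equation}
If $C$ varies with $\Delta$, then $CL$ stands for $\int C\,d\ln\Delta$.

\section{The Two Level Systems of a Frozen Liquid}
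\label{tls}

\subsection{The Density of States}

Consider one center with $\bth_\pm=\pm\bt$ and $U_+-U_-=U$. Its bias is $\epsilon=U-2T_g\,\bt\cdot\by$. According to Appendix \ref{appA}, its reorganization energy is
\begin{equation}
E_r\equiv2T_g|\bt|^2=\frac6v\,\overline{g^2/\rho c^2}.
\label{Er}
\end{equation}
If the center was in state $\pm$ at $T_g$, then by Eq.~(\ref{plant}) the bias is Gaussian with mean $U\mp E_r$ and variance $2E_rT_g$. Adding the two cases with weights $q_\pm$ gives
\begin{equation}
n(\epsilon)=\frac{\cosh(\epsilon/2T_g)}{\cosh(U/2T_g)}\,
\frac{1}{\sqrt{4\pi E_rT_g}}\,
\exp\left[-\frac{E_r}{4T_g}-\frac{(\epsilon-U)^2}{4E_rT_g}\right].
\label{n}
\end{equation}
This is flat at cryogenic energies, and $n(0)$ is of order $1/T_g$ when $E_r\sim T_g$ and $|U|\lesssim T_g$. For larger couplings it is exponentially small.

\subsection{The Insensitivity of the Scattering to the Coupling}

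At $T=0$ the occupied state has $\bth=-\bt\,\mathrm{sgn}\,\epsilon$, so Eq.~(\ref{chi}) gives $\chi(0)=2E_rn(0)$. With $x=E_r/T_g$ and $b=U/T_g$,
\begin{equation}
\chi(0)=\sqrt{\frac x\pi}\;\frac{e^{-x/4-b^2/4x}}{\cosh(b/2)}\;\le\;\sqrt{\frac2{\pi e}}\simeq0.484 .
\label{single}
\end{equation}
Equality holds at $b=0$ and $x=2$, that is, at
\begin{equation}
\overline{g^2/\rho c^2}=\tfrac13\,vT_g .
\label{gopt}
\end{equation}
For $v=a^3$ this is the orientationally averaged coupling of Eq.~(\ref{LW}), although the agreement of the numerical factor is accidental. The maximum is broad. At $b=0$ the weight stays within a factor of two of it for $0.21\le x\le7.3$, a 35-fold range of $g^2$.

The couplings need not be tuned to this value. Suppose they are spread uniformly in $\ln x$. We use $\int_0^\infty x^{-1/2}e^{-\gamma x-b^2/4x}dx=\sqrt{\pi/\gamma}\,e^{-|b|\sqrt\gamma}$, and its derivative in $\gamma$, at $\gamma=1/4$. This yields
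\begin{equation}
\int\chi(0)\,d\ln x=\frac{4}{1+e^{|b|}},\qquad
\frac{\int E_r\,\chi(0)\,d\ln x}{\int\chi(0)\,d\ln x}=2T_g+|U| .
\label{select}
\end{equation}
The centers that do the scattering are thus selected to have $g^2\sim\rho c^2vT_g$ when $|U|\lesssim T_g$, even though the underlying distribution has no scale. Their total weight is proportional to the population of the less favored state in the liquid.

For $\nu$ centers per unit volume, Eqs.~(\ref{CL}) and (\ref{single}) give
\begin{equation}
\bar CL\le0.081\,\nu v ,
\label{ceil2}
\end{equation}
for any distribution of couplings and core energies.

Let us compare with vitreous silica. It has $\rho=2.2$ g/cm$^3$, $c_l=5.8$ km/s, $c_t=3.8$ km/s, $g_l=1.04$ eV, $g_t=0.65$ eV and $C\simeq3\times10^{-4}$ \cite{BM}. Taking $T_g=1500$ K and $a=3.5$ \AA\ from Ref.~\cite{LW}, we find $x\simeq2.4\,a^3/v$. Any core of one to eleven beads therefore lies within the broad maximum.

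With one single-bead center per mosaic cell, Eq.~(\ref{ceil2}) reads $\bar CL\le4\times10^{-4}$. The value $1.7\times10^{-3}$ that follows from Eq.~(\ref{LW}) exceeds this fourfold even for $L=1$. If the measured $C$ persists over $L=10$, about four decades of $\Delta$, then $\nu v\ge0.037$. Independent two-state centers must then have cores that occupy at least seven beads per cell.

\section{The Multilevel Centers and Their Entropy}
\label{multi}

We now drop all restrictions on the library. Its states may belong to one multilevel center or to any number of strongly interacting ones. The bounds will involve the R\'enyi entropies of these states in the liquid,
\begin{equation}
S_\gamma=\frac1{1-\gamma}\ln\sum_\alpha q_\alpha^\gamma .
\end{equation}
They decrease with $\gamma$ from $S_0=\ln\Omega$, through the Gibbs entropy $S_1$, to $S_\infty=-\ln\max_\alpha q_\alpha$.

\subsection{The Ceiling on the Spectral Weight}

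Let $\alpha$ be the state at $T_g$. Draw the state $\beta$ at temperature $T$ from $p_\beta(\by)$, and set $\bd=\bth_\beta-\bth_\alpha$. Gaussian integration by parts at fixed $\alpha$ (Stein's identity \cite{Stein}), together with $\la\bz\cdot\bth_\alpha\ra=0$, turns Eq.~(\ref{chi}) into
\begin{equation}
\chi=\la\bz\cdot\bd\ra .
\label{stein}
\end{equation}
By Eqs.~(\ref{E}) and (\ref{plant}),
\begin{equation}
\frac{E_\alpha-E_\beta}{T_g}=\ln\frac{q_\beta}{q_\alpha}+\bz\cdot\bd-\frac12|\bd|^2 .
\label{diff}
\end{equation}
The average of the left side, which we call $Q$, is the heat given off by the library on cooling, in units of $T_g$. Therefore
\begin{equation}
Q=S_1+\la\ln q_\beta\ra+\chi-\tfrac12\la|\bd|^2\ra .
\label{balance}
\end{equation}
At fixed $\by$, the state $\alpha$ is Boltzmann distributed at $T_g$. The mean energy increases with temperature, so $Q\ge0$.

Now fix $0<t<1$ and let $r_\beta=q_\beta^{t^2}/\sum_{\beta'}q_{\beta'}^{t^2}$. For fixed $\alpha$ and $\beta$, the average of $\exp(t\,\bz\cdot\bd-t^2|\bd|^2/2)$ over $\bz$ equals one. Since $p_\beta\le1$,
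\begin{equation}
\la r_\beta\,e^{t\,\bz\cdot\bd-t^2|\bd|^2/2}\ra\le\sum_{\alpha,\beta}q_\alpha r_\beta=1 .
\end{equation}
Jensen's inequality then gives
\begin{equation}
t\chi+t^2\left[\la\ln q_\beta\ra-\tfrac12\la|\bd|^2\ra\right]\le(1-t^2)\,S_{t^2}.
\end{equation}
By Eq.~(\ref{balance}), the square bracket equals $Q-S_1-\chi$. The couplings have disappeared, and we are left with
\begin{equation}
\chi\le\frac{t}{1-t}\,(S_1-Q)+\frac{1+t}{t}\,S_{t^2}.
\label{family}
\end{equation}
The choice $t=1/2$ gives the central result of this article:
\begin{equation}
\chi(T)\le S_1+3S_{1/4}-Q\le4\ln\Omega .
\label{ceiling}
\end{equation}

In statistics, $\chi$ is known as the number of degrees of freedom of an estimator. Exponential moment bounds of order $\ln\Omega$ are familiar there when one combines or selects among $\Omega$ fits \cite{LB,TR}. What the physical problem adds is the elimination of the arbitrary energies $U_\alpha$, and for this the equilibrium at $T_g$ is essential. If the frozen stress were independent of the centers, $\by=\bz$, one symmetric TLS would have $\chi(0)=\sqrt{x/\pi}$, which is unbounded.

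The derivation of Eq.~(\ref{family}) used nothing about $p_\beta$ except that it is a probability. It could even depend on $\alpha$. The ceiling thus holds for any cooling history with $Q\ge0$, including one with stress dependent barriers, if $\chi$ is taken to be the response to a stress imposed before cooling.

Two consequences concern stable glasses. First, in the RFOT count a region has $e^{s_c}$ states per bead, of which the library is a subset. The ceiling then vanishes at least linearly with the configurational entropy $s_c$. This gives quantitative form to the link proposed in Ref.~\cite{L26}. Second, consider $N$ two-state centers with additive core energies and a common $|b|\gg1$. Then $S_\gamma\simeq Ne^{-\gamma|b|}/(1-\gamma)$ for $\gamma<1$. By Eq.~(\ref{family}), $\chi/N=O(e^{-\gamma|U|/T_g})$ for every $\gamma<1$, however strongly the centers interact.

\subsection{The Floor on the Spectral Weight}

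No lower bound can hold at every coupling, since $\chi$ vanishes at both extremes. We therefore scale all eigenstrains together, $\bth_\alpha\to u\bth_\alpha$, and generalize Eq.~(\ref{select}) by defining the area
\begin{equation}
A(T)=\int\chi(T)\,d\ln u^2 ,\qquad 0<u<\infty .
\end{equation}
For libraries whose overall couplings are spread uniformly in $\ln u^2$, the total weight is $A$ times their number per unit $\ln u^2$. We take the $\bth_\alpha$ to be distinct, write $\tau=T/T_g$, and let $\bd$ denote the unscaled difference.

Differentiating the Boltzmann weights in Eq.~(\ref{chi}) shows that the mean thermal variance of $u\bth$ at temperature $T$ is $\tau\chi(T)$. At fixed $\by$, the states $\alpha$ and $\beta$ are independent thermal samples at $T_g$ and $T$. Their mean square distance is the sum of the two variances and the squared distance between the two means. Thus
\begin{equation}
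u^2\la|\bd|^2\ra\ge\chi(T_g)+\tau\chi(T),
\label{var}
\end{equation}
with equality at $\tau=1$.

Consider next
\begin{equation}
W(u)=\tau\la\ln\sum_\beta\exp\left[\frac1\tau\left(\ln\frac{q_\beta}{q_\alpha}+u\,\bz\cdot\bd-\frac{u^2}2|\bd|^2\right)\right]\ra ,
\end{equation}
where the average is over $\alpha$ and $\bz$. At $\tau=0$ this is the mean of the largest value of the round bracket. Clearly $W(0)=S_1-(1-\tau)S_{1/\tau}$. Also $W(\infty)=0$, because for $\beta\ne\alpha$ the round bracket is a Gaussian variable with a negative mean of order $u^2$ and a width of order $u$. Equations (\ref{stein}) and (\ref{var}) give
\begin{equation}
uW'(u)=\chi(T)-u^2\la|\bd|^2\ra\le(1-\tau)\chi(T)-\chi(T_g).
\end{equation}
Integrating over $\ln u^2$, we obtain
\begin{equation}
-2S_1+2(1-\tau)S_{1/\tau}\le(1-\tau)A(T)-A(T_g).
\end{equation}
At $\tau=1$ this is an equality and yields $A(T_g)=2S_1$, the relation of Guo, Shamai and Verd\'u between entropy and estimation error \cite{GSV}. Substituting it back, we find for all $0\le T\le T_g$
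\begin{equation}
A(T)\ge2S_{T_g/T}\ge2S_\infty .
\label{floor}
\end{equation}
Related identities are known for mismatched and tilted estimators \cite{Verdu,MDC}.

Suppose the states are equivalent in the liquid, so that $q_\alpha=1/\Omega$. The same entropy then appears on both sides: $\chi\le4\ln\Omega$ and $A\ge2\ln\Omega$. In this case there is also a floor at fixed coupling. Equation (\ref{balance}) becomes $\chi=Q+\la|\bd|^2\ra/2$, and Eq.~(\ref{var}) at $u=1$ gives
\begin{equation}
\chi(T)\ge\frac{\chi(T_g)}{2-T/T_g}.
\label{half}
\end{equation}
Such a library retains, at $T=0$, at least half of the relaxation strength that it had at the glass transition.

\subsection{The Constants Cannot Be Improved}

For the ceiling, take equal core energies. Place $J=\lfloor\Omega/\ln\Omega\rfloor$ states at the points $d_0\mathbf e_j$, with $\mathbf e_j$ orthonormal, and the rest at the origin. Let $d_0=2(1-s)\sqrt{2\ln J}$ with $s>0$ small. As $\Omega\to\infty$, the state $\alpha$ is at the origin with probability tending to one. The largest component $z_j$ is then $(1+o(1))\sqrt{2\ln J}$, which exceeds $d_0/2$. The ground state is the corresponding state $j$, and $\bz\cdot\bd\simeq4(1-s)\ln J$. In all other events $\bz\cdot\bd\ge0$, by Eq.~(\ref{diff}). Hence $\chi(0)/\ln\Omega$ comes arbitrarily close to 4.

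The floor is an equality at $T_g$. At $T=0$, take equal core energies and $\bth_\alpha=\alpha\mathbf e$ with $\alpha=1,\dots,\Omega$. Let $\varphi$ be the standard Gaussian density. The ground state jumps by $u$ at each point $y=u(j+\frac12)$, $1\le j<\Omega$. Thus $\chi(0)=(u/\Omega)\sum_{j,\alpha}\varphi[u(j+\frac12-\alpha)]$, and
\begin{equation}
A(0)=\frac1\Omega\sum_{j,\alpha}\frac1{|j+\frac12-\alpha|}\le2\ln\Omega+4 .
\end{equation}
The constant 2 is therefore optimal as well.

\section{Tunneling and Phonons beyond the Semiclassical Limit}
\label{quantum}

We now show that the ceiling survives in the full quantum problem, with assumption (b) unchanged. The Hamiltonian is
\begin{equation}
H=\sum_\alpha|\alpha\rangle\langle\alpha|\left[E_\alpha(\by)+H^{(\alpha)}_{\rm ph}\right]+\hat\Delta .
\end{equation}
Here $H^{(\alpha)}_{\rm ph}$ describes harmonic vibrations about the relaxed positions of state $\alpha$, with any ultraviolet cutoff. The operator $\hat\Delta$ contains the tunneling amplitudes and has no diagonal elements. A state dependent translation of the lattice makes all the $H^{(\alpha)}_{\rm ph}$ equal. It dresses $\hat\Delta$ with phonons, but leaves it off-diagonal and preserves its operator norm $\|\hat\Delta\|$.

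Let $p_\beta(\by)$ be the exact thermal populations at $T<T_g$, so that $\chi$ is the exact static susceptibility. Equation (\ref{family}) still holds. Only the sign of $Q$ must be reconsidered.

Write $\mathcal E[p]=\sum_\beta p_\beta E_\beta$ and $\mathcal S[p]=-\sum_\beta p_\beta\ln p_\beta$. Let $\pi$ be the classical distribution at $T_g$ for the same $\by$, and let $F_{\rm ph}$ be the free energy of free phonons at $T$. The exact free energy $F$ obeys
\begin{equation}
\mathcal E[p]-T\mathcal S[p]-\|\hat\Delta\|\;\le\;F-F_{\rm ph}\;\le\;\mathcal E[\pi]-T\mathcal S[\pi].
\end{equation}
The left inequality holds because the total entropy is at most $\mathcal S[p]$ plus the entropy of the phonons, whose free energy in any state is at least $F_{\rm ph}$. The right inequality is the variational principle, applied to the product of $\pi$ with thermal phonons.

Since $\pi$ minimizes $\mathcal E-T_g\mathcal S$, we also have $T_g(\mathcal S[p]-\mathcal S[\pi])\le\mathcal E[p]-\mathcal E[\pi]$. Eliminating the entropies gives $(1-\tau)(\mathcal E[p]-\mathcal E[\pi])\le\|\hat\Delta\|$. Thus $Q\ge-\|\hat\Delta\|/(T_g-T)$, and
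\begin{equation}
\chi(T)\le4\ln\Omega+\frac{\|\hat\Delta\|}{T_g-T}.
\label{qceiling}
\end{equation}
For two-state centers, $\|\hat\Delta\|\le\sum_i\Delta_i/2$. At cryogenic temperatures, with $\Delta_i\le10$ K and $T_g\ge200$ K, the correction is below one percent of the ceiling.

The absorptive part $\chi''(\omega)$ of the same response is nonnegative. By the Kramers--Kronig relation, $(2/\pi)\int\chi''d\ln\omega$ is at most the isothermal susceptibility $\chi$. The loss tangent of a sound wave is $\lambda/2\pi l$. For independent cells of volume $\xi^3$, each with $\Omega$ states and a core of volume $v$, Eq.~(\ref{delta}) therefore gives
\begin{equation}
\int\overline{(\lambda/l)}\;d\ln\omega\;\le\;\frac{\pi^2}{3}\,\frac{v}{\xi^3}\left[4\ln\Omega+\frac{\|\hat\Delta\|}{T_g-T}\right].
\label{mfp}
\end{equation}
This is the exact counterpart of the estimate $\lambda/l\sim(a/\xi)^3$ of Ref.~\cite{LW}. It includes resonant and relaxational absorption by all the levels of a cell, at any strength of the phonon coupling.

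\section{The Effect of the Long Range Interaction}
\label{inter}

The entropy bounds already include interactions. The sharper formulas of Section \ref{tls} do not, and a $1/r^3$ coupling is not obviously negligible in a large sample. We return to the semiclassical limit at $T=0$. Take $N$ two-state centers with zero core bias, so that $\bth=\sum_i\sigma_i\bt_i$ with $\sigma_i=\pm1$. Suppose each core lies at the center of its own ball of volume $v_0$, and that the balls are disjoint. Appendix \ref{appB} shows that, for any numbers $k_i$,
\begin{equation}
(1-\eta)\sum_ik_i^2|\bt_i|^2\le\Big|\sum_ik_i\bt_i\Big|^2\le(1+\eta)\sum_ik_i^2|\bt_i|^2 ,
\label{eta}
\end{equation}
where $\eta$ is proportional to $v/v_0$ and independent of $N$. We assume $\eta<1$.

Let $\zeta_i=1$ if center $i$ has flipped relative to its state at $T_g$, and $\zeta_i=0$ otherwise. With $d_i=2|\bt_i|$, we have $\bz\cdot\bd=\sum_i\zeta_id_iz_i$, where the $z_i$ are correlated standard Gaussian variables. Define the convex function
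\begin{equation}
R(u)=\la\max_\zeta\left[\bz\cdot\bd-\frac u2|\bd|^2\right]\ra .
\end{equation}
The maximizer is the ground state at coupling $u$. Hence $R'=-\la|\bd|^2\ra/2$ and $\chi=u(R-uR')$.

If $|\bd|^2$ is replaced by $\sum_i\zeta_id_i^2$, the maximum separates over the centers and the correlations of the $z_i$ drop out. With $\Psi(s)=\int_s^\infty\varphi$, the result is
\begin{equation}
R_0(u)=\sum_id_i\,\psi(ud_i/2),\qquad\psi(s)=\varphi(s)-s\Psi(s).
\end{equation}
Equation (\ref{eta}) now implies
\begin{equation}
R_0[(1+\eta)u]\le R(u)\le R_0[(1-\eta)u].
\label{sandwich}
\end{equation}
An integration by parts gives $A(0)=4\int_0^\infty R\,du$. Since $\int_0^\infty\psi=1/4$,
\begin{equation}
\frac{2N}{1+\eta}\le A(0)\le\frac{2N}{1-\eta}.
\end{equation}

The weight at fixed coupling, $u=1$, is controlled too. Isolated centers have $\chi_0=\sum_id_i\varphi(d_i/2)=R_0(1)+B$, where
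\begin{equation}
B=-R_0'(1)=\frac12\sum_id_i^2\,\Psi(d_i/2)\le\chi_0<\frac N2 .
\end{equation}
Convexity of $R_0$ and Eq.~(\ref{sandwich}) give $R(1)\ge R_0(1)-\eta B$.

Next, regard the ground state as a guess of the state at $T_g$, based on $\by$. Even if the original states of all the other centers were revealed, guessing that of center $i$ would mean choosing between two equally likely unit Gaussians a distance $d_i$ apart. No rule errs with probability less than $\Psi(d_i/2)$, an argument due to Forney \cite{Forney}. So $\la\zeta_i\ra\ge\Psi(d_i/2)$, and Eq.~(\ref{eta}) gives $-R'(1)\ge(1-\eta)B$. Adding the two estimates, $\chi\ge\chi_0-2\eta B$.

For an upper bound, convexity of $R$ gives $\chi\le[R(1-r)-(1-r)R(1)]/r$ for $0<r<1$. We insert Eq.~(\ref{sandwich}) and expand $R_0$ about $u=1$, using $R_0''(u)=\frac14\sum_id_i^3\varphi(ud_i/2)\le N/u^3$. With $h=r+\eta(1-r)$,
\begin{equation}
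\chi\le\chi_0+\frac{2\eta B}{r}+\frac{Nh^2}{2r(1-h)^3}.
\end{equation}
Choosing $r=\sqrt\eta$, we conclude that for small $\eta$
\begin{equation}
(1-2\eta)\,\chi_0\le\chi(0)\le\chi_0+N\,O(\sqrt\eta),
\end{equation}
uniformly in $N$ and in the couplings. This does not conflict with a dipole gap in the spectrum of single flips \cite{Burin}, because $\chi$ also counts collective level crossings.

{\em Relation to Sound Waves.} For interacting centers, Eq.~(\ref{delta}) needs qualification. In general $\chi=\mathrm{Tr}(GX)$, where $X\ge0$ is the susceptibility matrix of the elastic dipoles and $G$ is the matrix of inner products of their stress patterns. Appendix \ref{appB} bounds $G$ between $(1\pm\eta)$ times its on-site part, for multilevel cells as well. The on-site, or incoherent, contribution to $\bar\delta$ therefore lies between $v\chi/[3V(1+\eta)]$ and $v\chi/[3V(1-\eta)]$. Our bounds apply to this contribution. They do not control the interference between different centers in the linear response at strictly zero wave vector.

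\section{Conclusions}

The strength of phonon scattering in a glass has been estimated as the product of a density of states and a squared coupling. When the internal stress comes from an equilibrium liquid, these two factors constrain each other, and their product is governed by the entropy of the states that remain accessible. The spectral weight cannot exceed $4\ln\Omega$, apart from a small tunneling correction. Its area over the logarithm of the coupling cannot fall below $2S_\infty$. Both statements hold for multilevel and strongly interacting centers, with the best possible constants.

For two-state centers, the scaling $g^2\sim\rho c^2vT_g$ proposed by Lubchenko and Wolynes follows from selection: centers with much weaker or much stronger coupling hardly scatter. Their relation between $C$ and a volume fraction becomes the sharp inequality (\ref{ceil2}). This inequality contains the range of $\ln\Delta$, and so requires more core volume than one bead per mosaic cell.

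These results are exact within the model of Section \ref{model}, but they are not a complete explanation of the observed value of $C$. The number of low barrier states, their core volume and the spread of their tunneling amplitudes must come from a kinetic theory. Whether those quantities are nearly the same in all conventionally cooled liquids, as the RFOT theory suggests, remains open. The bounds also need not apply to films whose stress was never in equilibrium.

\appendix

\section{The Elastic Energy of a Center and the Acoustic Moduli}
\label{appA}

Let a state have the eigenstrain $f(\mathbf r)\Lambda^{-1}\bg$. Here $\bg$ is a symmetric tensor, and $f\ge0$ is spherically symmetric with $\int f=1$. The core volume is defined by $1/v=\int f^2$. A uniform strain $e$ changes the energy of this state by $-\bg\!:\!e$. The two states of a TLS have dipoles $\pm\bg$.

For a wave vector along the unit vector $\mathbf n$, the strains derived from displacements are spanned by $(\mathbf{mn}+\mathbf{nm})/2$, where $\mathbf m$ runs over the three polarizations. These are orthogonal in the elastic norm, with squared norms $\rho c_l^2=K+4\mu/3$ and $\rho c_t^2=\mu$. Removing the projection on them and using Parseval's theorem gives
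\begin{equation}
T_g|\bth|^2=\frac1v\left[\bg\!:\!\Lambda^{-1}\bg-\frac{g_l^2}{\rho c_l^2}-\frac{2g_t^2}{\rho c_t^2}\right],
\end{equation}
where $g_l^2$ and $g_t^2$ are the angular averages of $(\mathbf m\cdot\bg\cdot\mathbf n)^2$.

Write $\bg=g_B\mathbf 1+\bg'$ with $\bg'$ traceless. Then $g_t^2=\bg'\!:\!\bg'/10$, $g_l^2=g_B^2+4g_t^2/3$ and $\bg\!:\!\Lambda^{-1}\bg=g_B^2/K+5g_t^2/\mu$. Substitution yields two equivalent forms,
\begin{equation}
T_g|\bth|^2=\frac3v\left[w\frac{g_l^2}{\rho c_l^2}+(1-w)\frac{g_t^2}{\rho c_t^2}\right]
=\frac1v\left[\pi_K\frac{g_B^2}{K}+\pi_\mu\frac{5g_t^2}{\mu}\right],
\label{forms}
\end{equation}
with Eshelby's factors $\pi_K=4\mu/(3K+4\mu)$ and $\pi_\mu=(9K+8\mu)/[5(3K+4\mu)]$.

The first form is Eq.~(\ref{Er}). It is an identity between quadratic forms in $\bg$, so it may be contracted with the dipole susceptibility of a center having any number of levels, at any frequency. Summed over independent centers, the left side gives $\chi$ and the right side gives $3V\bar\delta/v$. This is Eq.~(\ref{delta}).

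\section{A Bound on the Elastic Interaction of Separated Cores}
\label{appB}

Let the cores, with arbitrary dipoles $\bg_i$, lie at the centers of disjoint balls of radius $r_0$ and volume $v_0$. The cross term between two cores is the average, over both profiles $f$, of a kernel made of second derivatives of the elastic Green function. This kernel is biharmonic away from the origin. The average of a biharmonic function over a spherically symmetric weight depends only on the zeroth and second moments of the weight.

We may therefore replace $f$, without changing any cross term, by the function $\tilde f$ that is linear in $r^2$ inside the ball, vanishes outside, and has the same two moments. Over a ball, $r^2/r_0^2$ has mean $3/5$ and variance $12/175$. With $m=\int f\,r^2/r_0^2$, which lies in $[0,1]$,
\begin{equation}
\int\tilde f^2=\frac1{v_0}\left[1+\frac{175}{12}\left(m-\frac35\right)^2\right]\le\frac{25}{4v_0}.
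\end{equation}

Let $\Sigma=\sum_i\bg_i\!:\!\Lambda^{-1}\bg_i$. The enlarged cores do not overlap, and $\Pi$ is a projector. The squared norm of their total projected eigenstrain thus lies between $0$ and $25\Sigma/4v_0$. The sum of their diagonal terms lies in the same interval. The difference of the two is the sum of all cross terms, which is therefore at most $25\Sigma/4v_0$ in magnitude.

By Eq.~(\ref{forms}), the diagonal terms of the true cores add up to at least $\min(\pi_K,\pi_\mu)\Sigma/v$. Equation (\ref{eta}) follows, along with its extension to arbitrary dipole tensors, with
\begin{equation}
\eta=\frac{25}{4\min(\pi_K,\pi_\mu)}\,\frac v{v_0}.
\end{equation}
For a Poisson ratio of $1/5$, one has $\pi_K=\pi_\mu=1/2$. Then $v_0=200v$ gives $\eta=1/16$.

\begin{thebibliography}{99}
\bibitem{ZP} R. C. Zeller and R. O. Pohl, Phys. Rev. B {\bf 4}, 2029 (1971).
\bibitem{AHV} P. W. Anderson, B. I. Halperin, and C. M. Varma, Philos. Mag. {\bf 25}, 1 (1972); W. A. Phillips, J. Low Temp. Phys. {\bf 7}, 351 (1972).
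\bibitem{FA} J. J. Freeman and A. C. Anderson, Phys. Rev. B {\bf 34}, 5684 (1986).
\bibitem{BM} J. F. Berret and M. Mei{\ss}ner, Z. Phys. B {\bf 70}, 65 (1988).
\bibitem{Pohl} R. O. Pohl, X. Liu, and E. Thompson, Rev. Mod. Phys. {\bf 74}, 991 (2002).
\bibitem{YL} C. C. Yu and A. J. Leggett, Comments Condens. Matter Phys. {\bf 14}, 231 (1988).
\bibitem{Parshin} D. A. Parshin, H. R. Schober, and V. L. Gurevich, Phys. Rev. B {\bf 76}, 064206 (2007).
\bibitem{VL} D. C. Vural and A. J. Leggett, J. Non-Cryst. Solids {\bf 357}, 3528 (2011).
\bibitem{SS} M. Schechter and P. C. E. Stamp, Phys. Rev. B {\bf 88}, 174202 (2013).
\bibitem{CY} H. M. Carruzzo and C. C. Yu, Phys. Rev. Lett. {\bf 124}, 075902 (2020).
\bibitem{LW1} V. Lubchenko and P. G. Wolynes, Phys. Rev. Lett. {\bf 87}, 195901 (2001).
\bibitem{LW} V. Lubchenko and P. G. Wolynes, Adv. Chem. Phys. {\bf 136}, 95 (2007); arXiv:cond-mat/0506708.
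\bibitem{Ramos} T. P\'erez-Casta\~neda, C. Rodr\'iguez-Tinoco, J. Rodr\'iguez-Viejo, and M. A. Ramos, Proc. Natl. Acad. Sci. USA {\bf 111}, 11275 (2014).
\bibitem{Khomenko} D. Khomenko, C. Scalliet, L. Berthier, D. R. Reichman, and F. Zamponi, Phys. Rev. Lett. {\bf 124}, 225901 (2020).
\bibitem{Cang} H. Cang and Y. Wang, arXiv:2612.13895.
\bibitem{L26} V. Lubchenko, arXiv:2604.21109.
\bibitem{Hellman} M. Molina-Ruiz {\em et al.}, arXiv:2612.36565.
\bibitem{Marcus} R. A. Marcus, J. Chem. Phys. {\bf 24}, 966 (1956).
\bibitem{Eshelby} J. D. Eshelby, Proc. R. Soc. London A {\bf 241}, 376 (1957).
\bibitem{BL} D. Bevzenko and V. Lubchenko, J. Phys. Chem. B {\bf 113}, 16337 (2009); J. Chem. Phys. {\bf 141}, 174502 (2014).
\bibitem{Buchenau} U. Buchenau, Phys. Rev. B {\bf 63}, 104203 (2001).
\bibitem{Nishimori} H. Nishimori, {\em Statistical Physics of Spin Glasses and Information Processing} (Oxford University Press, 2001).
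\bibitem{Stein} C. M. Stein, Ann. Statist. {\bf 9}, 1135 (1981).
\bibitem{LB} G. Leung and A. R. Barron, IEEE Trans. Inf. Theory {\bf 52}, 3396 (2006).
\bibitem{TR} R. J. Tibshirani and S. Rosset, arXiv:1612.09415; see also M. Cauchois, A. Ali, and J. Duchi, arXiv:2112.14353.
\bibitem{GSV} D. Guo, S. Shamai, and S. Verd\'u, IEEE Trans. Inf. Theory {\bf 51}, 1261 (2005).
\bibitem{Verdu} S. Verd\'u, IEEE Trans. Inf. Theory {\bf 56}, 3712 (2010).
\bibitem{MDC} M. Milanian, A. Dytso, and M. Cardone, arXiv:2604.10922.
\bibitem{Forney} G. D. Forney, IEEE Trans. Commun. {\bf 20}, 76 (1972).
\bibitem{Burin} A. L. Burin, J. Low Temp. Phys. {\bf 100}, 309 (1995).
\end{thebibliography}

\end{document}
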